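\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,enumitem}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
\newtheorem{prob}[theo]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\p}{{\rm p}}
\newcommand{\s}{{\rm s}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Optimal stability for inverse source problems]{Optimal stability for inverse source problems in inhomogeneous elastic and electromagnetic media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the recovery of an elastic force or a divergence-free electric current from boundary measurements at frequencies up to $K$. The medium is smooth and isotropic, and it may be inhomogeneous and trapping. For a source bounded by $M$ in $H^s$, $s>0$, and data of size $\epsilon$, we bound the $L^2$ norm of the source by a constant times $\epsilon+M(K+\Lambda)^{-s}$, where $\Lambda=L/\ln(e+L/K)$ and $L=\ln(e+M/\epsilon)$. The second term is optimal in every such medium, uniformly in $K$, $M$ and $\epsilon$. We also obtain estimates and lower bounds for Dirichlet data on an arbitrary aperture of positive measure and at finitely many frequencies. The proof replaces analytic continuation of the data by a subharmonicity property that follows from a Carleman estimate.
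\end{abstract}

\maketitle

\section{Introduction}

An inverse source problem asks for the force or the current that generated a wave, given measurements of the wave away from the source. Such problems occur in seismology, antenna synthesis and medical imaging. One frequency is not enough, since some sources radiate nothing at that frequency. An interval of frequencies $(0,K)$ restores uniqueness, and the stability improves as $K$ grows. For the Helmholtz equation this increasing stability was established in \cite{BLT,CIL,LY}.

Bao, Li and Zhao \cite{BLZ} treated the Navier and Maxwell equations in a homogeneous medium. For a force $f$ bounded by $M$ in $H^{m+1}$, $m\ge d$, their main estimate is
\begin{equation}\label{blz}
\|f\|_{L^2}^2\le C\epsilon_1^2+\frac{C_mM^2}{(K^{2/3}|\ln\epsilon_1|^{1/4})^{2m-2d+1}},
\end{equation}
where $\epsilon_1$ is a norm of the displacement on a sphere and of its image under the Dirichlet-to-Neumann (DtN) map. They left inhomogeneous media and limited apertures as open problems. In three-dimensional homogeneous media, Entekhabi and Isakov \cite{EI} removed the DtN map and allowed general surfaces, with the remainder $M^2/(1+K^{4/3}|\ln\epsilon|^{1/2})$. Isakov and Wang \cite{IW} obtained the remainder $M^2/(1+K^{4/3}|\ln\epsilon|^{2/3})$ for the Maxwell equations.

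In inhomogeneous media, the increasing stability results known to us continue the resolvent into a region free of resonances \cite{LZZ,WXZ,QXZ}. For example, for non-trapping acoustic media and far-field data, Qiu, Xu and Zhao \cite{QXZ} bound the $L^2$ norm with the remainder $M\max(K,\ln|\ln\epsilon|)^{-s}$. For the model problem of inverting a truncated Fourier transform, Isaev and Novikov \cite{IN} proved the rate $|\ln\epsilon|^{-s'}$ for all $s'<s$ and gave examples of instability. See \cite{BDM} for extrapolation of entire functions, \cite{KSZ} for lower bounds in related scattering problems, and \cite{KKK} for finitely many frequencies.

This paper determines the optimal remainder. For $K\ge1$ and $M,\epsilon>0$, set
\begin{equation}\label{Lam}
L=\ln\Big(e+\frac M\epsilon\Big),\qquad \Lambda=\frac{L}{\ln(e+L/K)}.
\end{equation}
For sources bounded by $M$ in $H^s$, with any $s>0$, we prove
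\[
\|f\|_{L^2}\le C\big(\epsilon+M(K+\Lambda)^{-s}\big),
\]
and we show that the second term cannot be reduced in any of the media considered. No non-trapping condition is imposed. For elastic waves, $\epsilon$ is an $L^2$ norm of the displacement alone. If the Dirichlet data are known only on a set of positive measure, the bound becomes $CM\Lambda^{-s}$. If they are known only at $N$ equally spaced frequencies with a small step, it becomes $CM\min(N,\Lambda)^{-s}$. Thus both problems left open in \cite{BLZ} are solved for smooth isotropic media.

The main idea is to continue, in place of the data, the distance from the source to the set of sources that do not radiate at the complex frequency $\sqrt z$. A Carleman estimate with parameter $\tau$ makes the logarithm of this distance subharmonic in $|z|<\tau^2$, up to a term of size $\tau$. Resonances never enter. The underlying Hilbert space lemma is a curvature inequality in the spirit of Cowen and Douglas \cite{CD}. The other tools are adapted from earlier work. The Carleman estimate uses the familiar reduction of the Lam\'e system to equations for the displacement and its divergence \cite{DR,AITY}. The resolvent bound follows the scheme of Burq \cite{B}. The Lipschitz term comes from Stone's formula and the radiated energy, as in \cite{QXZ}. The lower bounds use functions of an operator with finite propagation speed \cite{CGT}.

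Throughout, $d=2$ or $3$, $B_r=\{x\in\R^d:|x|<r\}$, $\Gamma_r=\partial B_r$, and $\nu$ is the outward normal. We fix $0<\hat R<R$, a nonempty open set $\Omega\subset B_{\hat R}$, and a measurable set $\Gamma_0\subset\Gamma_R$ of positive surface measure. We put $B=B_{R+3}$ and $S=B\setminus\bar B_R$. Positive constants $C,c$, and those implied by $\lesssim$ and $\asymp$, depend only on the medium, on these sets and on $s$.

Section 2 treats elastic waves, first with continuous and then with discrete frequency data, and ends with the lower bounds. Section 3 treats electromagnetic waves, and Section 4 lists what remains open. The appendices contain the Carleman estimate and some bounds for radiating solutions.

\section{Elastic waves}

\subsection{Problem formulation}

The displacement $u$ generated by a force $f$ at frequency $\omega>0$ satisfies
\begin{equation}\label{ne}
\nabla\cdot\big(\lambda(\nabla\cdot u)\mathbf I+\mu(\nabla u+\nabla u^\top)\big)+\omega^2\rho u=f\quad\text{in }\R^d.
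\end{equation}
The known coefficients $\lambda,\mu,\rho$ are real, smooth, and constant outside $B_{\hat R}$, where $\rho=1$. We assume $\rho>0$, $\mu>0$ and $d\lambda+2\mu>0$. If $\lambda$ and $\mu$ are constant, the last condition may be replaced by $\lambda+\mu>0$, as in \cite{BLZ}.

With $g=-f/\rho$, equation \eqref{ne} takes the form $(A-\omega^2)u=g$. We shall use only the following two properties of $A$, which hold here with $a=\mu/\rho$ and $b=(\lambda+\mu)/\rho$.
\begin{enumerate}[label=(A\arabic*)]
\item $A=\rho^{-1}D^*D$, where $D$ is a first order matrix differential operator whose coefficients are smooth and constant outside $B_{\hat R}$.
\item $A=-a\Delta-b\nabla\nabla\cdot{}+Q$, where $a>0$, $a+b>0$, and $Q$ has order at most one and vanishes outside $B_{\hat R}$.
\end{enumerate}
Let $\|\cdot\|$ and $(\cdot,\cdot)$ be the norm and the inner product of $L^2(\R^d,\rho\dd x)^d$. In this space $A$ is self-adjoint and nonnegative, and $\|(1+A)^{t/2}w\|$ is equivalent to $\|w\|_{H^t}$ for each real $t$. By (A1) and the energy method, $\cos(t\sqrt A)$ enlarges supports by at most $C|t|$. We write $P(I)$ for the spectral projection of $\sqrt A$ on a set $I$.

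Outside $B_{\hat R}$, put $\kappa_\p=\omega/\sqrt{a+b}$, $\kappa_\s=\omega/\sqrt a$, $u_\p=-\kappa_\p^{-2}\nabla\nabla\cdot u$ and $u_\s=u-u_\p$. The solution is \emph{radiating} if $u_\p$ and $u_\s$ satisfy the Sommerfeld condition with wavenumbers $\kappa_\p$ and $\kappa_\s$. For $g$ supported in $\bar B_{\hat R}$, Green's formula then gives
\begin{equation}\label{flux}
\im(u,g)\asymp\omega\cE(\omega),\qquad \cE(\omega)=\lim_{r\to\infty}\int_{\Gamma_r}\big(|u_\p|^2+|u_\s|^2\big).
\end{equation}
If $g=0$, then $u$ vanishes outside $B_{\hat R}$ by Rellich's lemma, and everywhere by Lemma \ref{car} below. Given this uniqueness, the usual limiting absorption argument \cite{Leis} produces the radiating solution as the limit in $L^2_{\rm loc}$ of $(A-\omega^2-\ii\eta)^{-1}g$ as $\eta\downarrow0$, locally uniformly in $\omega>0$. Stone's formula and \eqref{flux} yield
\begin{equation}\label{stone}
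\|P((\tfrac12,K])g\|^2\asymp\int_{1/2}^K\omega^2\cE(\omega)\dd\omega.
\end{equation}
From now on $g$ is supported in $\bar B_{\hat R}$, and $u$ is its radiating field. For $s>0$ define
\[
\mathbb F_M^s=\{f\in H^s(\R^d;\mathbb C^d):\ {\rm supp}\,f\subset\bar\Omega,\ \|f\|_{H^s}\le M\}.
\]

\begin{prob}\label{p1}
Determine $f\in\mathbb F_M^s$ from $u(x,\omega)$ for $\frac12<\omega<K$ and $x\in\Gamma_R$, or only $x\in\Gamma_0$.
\end{prob}

\subsection{Stability with continuous frequency data}

In all the theorems, $s,M,\epsilon>0$ and $K\ge1$ are arbitrary, and $\Lambda$ is given by \eqref{Lam}. The main results for Problem \ref{p1} are as follows.

\begin{theo}\label{main}
If $f\in\mathbb F_M^s$ and $\int_{1/2}^K\omega^2\|u(\cdot,\omega)\|^2_{L^2(\Gamma_R)}\dd\omega\le\epsilon^2$, then
\begin{equation}\label{fe}
\|f\|_{L^2}\lesssim\epsilon+\frac{M}{(K+\Lambda)^s}.
\end{equation}
\end{theo}

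\begin{theo}\label{lim}
If $f\in\mathbb F_M^s$ and $\int_{1/2}^K\omega^2\|u(\cdot,\omega)\|^2_{L^2(\Gamma_0)}\dd\omega\le\epsilon^2$, then
\[
\|f\|_{L^2}\lesssim M\Lambda^{-s}.
\]
\end{theo}

\begin{rema}
For every $0<t\le1$ we have $K+\Lambda\ge c_tK^tL^{1-t}$. Also, the data norm in Theorem \ref{main} is at most a constant times the norm $\epsilon_1$ of \cite{BLZ}, which carries the extra weight $\omega^{d-1}$. Hence \eqref{fe} with $s=m+1$ improves both the base and the exponent of the remainder in \eqref{blz}. The exponent $2m-2d+1$ becomes $2m+2$. Letting $\epsilon\to0$ in Theorem \ref{lim} gives uniqueness from the data on $\Gamma_0\times(\frac12,1)$.
\end{rema}

The first two lemmas are proved in the appendices.

\begin{lemm}\label{car}
There are a function $\phi\in C^\infty(\bar B)$ with $\phi\ge1$ and a number $\tau_0\ge2$ such that, in the norm
\[
\|w\|_\tau^2=\int_Be^{2\tau\phi}\big(|w|^2+\tau^{-1}|\nabla\cdot w|^2\big)\dd x,
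\]
we have $\|w\|_\tau\lesssim\tau^{-3/2}\|(A-z)w\|_\tau$ for all $\tau\ge\tau_0$, all complex $z$ with $|z|\le\tau^2$, and all $w\in H_0^3(B)^d$.
\end{lemm}

Note that $\|w\|_{L^2(B)}\le\|w\|_\tau\le e^{C\tau}\|w\|_{H^1(B)}$. Let $\Pi_n$ project each Cartesian component, on each sphere $\Gamma_r$, onto the spherical harmonics of degree at most $n$.

\begin{lemm}\label{ext}
The radiating field $u$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $\omega\ge\frac12$, then $\cE(\omega)\lesssim\|u\|^2_{L^2(\Gamma_R)}$ and $\|u\|_{L^2(S)}\lesssim\|u\|_{H^2(\Gamma_R)}$.
\item If $\omega>0$ and $n\le C_1(1+\omega)$, then $\|\Pi_nu\|_{L^2(S)}\le C\omega^{-n_1}e^{C\omega}\cE(\omega)^{1/2}$, where $C$ and $n_1$ also depend on $C_1$.
\item If $d=3$, $\omega\ge\frac12$ and $u_\p=0$, then $\|u\|_{L^2(S)}\le e^{C\omega}\|u\times\nu\|_{L^2(\Gamma_R)}$.
\end{enumerate}
\end{lemm}

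The norm $\|\cdot\|_\tau$ involves a derivative, so we first replace $g$ by a smoother source with the same field far away. Fix $\chi\in C_0^\infty(B_{R+2})$ equal to $1$ on $B_{R+1}$, and set
\[
v=\chi(A+1)^{-1}g,\qquad F(z)=g-(A-z)v=(z+1)v-[A,\chi](A+1)^{-1}g.
\]
Then $\|v\|_{H^2}\lesssim\|g\|$ and $\|F(z)\|_{H^1}\lesssim(1+|z|)\|g\|$. Moreover,
\begin{equation}\label{cut}
(A-\omega^2)(\chi u-v)=F(\omega^2)+[A,\chi]u,\qquad\|[A,\chi]u\|_{H^1}\lesssim(1+\omega^2)\|u\|_{L^2(S)},
\end{equation}
by interior elliptic estimates. In particular $\chi u-v\in H_0^3(B)^d$.

\begin{lemm}\label{res}
There is an integer $n_0\ge1$ such that, for all $\omega>0$ and all multi-indices $\alpha$,
\[
\sup_{\bar S}|\partial^\alpha u|\le C^{|\alpha|+1}\alpha!\,\omega^{-n_0}e^{C\omega}\|g\|.
\]
\end{lemm}

\begin{proof}
Let $\cN=\|u\|_{L^2(B_R)}$. Lemma \ref{car} with $\tau=\tau_0+\omega$ and \eqref{cut} give
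\begin{equation}\label{r1}
\cN\le Ce^{C\omega}\big(\|g\|+\|u\|_{L^2(S)}\big).
\end{equation}
Let $A_0$ be the constant coefficient operator that equals $A$ outside $B_{\hat R}$. Its radiating Green tensor is
\[
\mathbf G=a^{-1}G_{\kappa_\s}\mathbf I+\omega^{-2}\nabla\nabla^\top(G_{\kappa_\s}-G_{\kappa_\p}),
\]
where $G_\kappa(x)=\frac\ii4H_0^{(1)}(\kappa|x|)$ if $d=2$ and $G_\kappa(x)=e^{\ii\kappa|x|}/(4\pi|x|)$ if $d=3$. On compact subsets of $\R^d\setminus\{0\}$ we have $|\mathbf G|\lesssim\omega^{-1}+\omega$ and $|\nabla\mathbf G|\lesssim1+\omega$. For $\omega\le1$ this follows from the series for $G_\kappa$, since the only unbounded term of $\mathbf G$ is a constant multiple of $(\ln\omega)\mathbf I$ when $d=2$. The derivatives $e^{\omega t}\partial_j\mathbf G(x)$ solve the elliptic system $(A_0-\partial_t^2)U=0$, which has constant coefficients independent of $\omega$. Interior analytic estimates therefore give $|\partial^\alpha\mathbf G|\le C^{|\alpha|}\alpha!e^{C\omega}$ on such sets for $|\alpha|\ge1$.

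Take $\chi_0\in C_0^\infty(B_R)$ equal to $1$ near $\bar B_{\hat R}$. On $\bar S$ we have $u=-\mathbf G*[A_0,\chi_0]u$, and $\|[A_0,\chi_0]u\|\lesssim(1+\omega^2)\cN$. Hence on $\bar S$
\begin{equation}\label{r2}
|u|\le C\omega^{-1}e^{C\omega}\cN,\qquad|\partial^\alpha u|\le C^{|\alpha|}\alpha!\,e^{C\omega}\cN\quad(|\alpha|\ge1).
\end{equation}
It follows that the $j$th power of the spherical Laplacian of $u$ is bounded by $(Cj)^{2j}e^{C\omega}\cN$ for $j\ge1$. Taking $j$ to be a small multiple of $n$, we obtain for large $n$
\[
\|u-\Pi_nu\|_{L^2(S)}\le Ce^{C\omega-cn}\cN.
\]
Choose $n=\lfloor C_1(1+\omega)\rfloor$ with $C_1$ so large that this term can be absorbed in \eqref{r1}. Lemma \ref{ext}(ii) then gives $\cN\le C\omega^{-n_1}e^{C\omega}(\|g\|+\cE^{1/2})$. By \eqref{flux}, $\omega\cE\lesssim\|g\|\cN$. Thus $\cN\le C\omega^{-2n_1-1}e^{C\omega}\|g\|$, and \eqref{r2} finishes the proof.
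\end{proof}

\begin{lemm}\label{ap}
There is $\theta\in(0,1)$ such that $\|u\|_{L^2(S)}\le e^{C\omega}\|u\|_{L^2(\Gamma_0)}^\theta$ whenever $\|g\|\le1$ and $\omega\ge\frac12$.
\end{lemm}

\begin{proof}
We use the following result \cite{V,AEWZ}. Suppose that $|\partial^\alpha\psi|\le\mathcal MC_0^{|\alpha|}\alpha!$ for all $\alpha$ in a Euclidean ball of radius $2r$. Let $B'$ be the concentric ball of radius $r/2$, and let $E\subset B'$ have positive measure. Then $\sup_{B'}|\psi|\le C\mathcal M^{1-\theta}\|\psi\|^\theta_{L^1(E)}$, where $C$ and $\theta\in(0,1)$ are independent of $\psi$ and $\mathcal M$.

By Lemma \ref{res}, this applies to $u|_{\Gamma_R}$ in analytic charts, with $\mathcal M=e^{C\omega}$. A finite chain of overlapping charts gives $\sup_{\Gamma_R}|u|\le e^{C\omega}\|u\|^\theta_{L^2(\Gamma_0)}$ with a smaller $\theta$. Interpolating with $\|u\|_{H^4(\Gamma_R)}\le e^{C\omega}$ bounds $\|u\|_{H^2(\Gamma_R)}$ in the same way, with $\theta/2$ in place of $\theta$. Now apply Lemma \ref{ext}(i).
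\end{proof}

The next lemma replaces the analyticity of the data.

\begin{lemm}\label{sub}
Let $X$ be a Hilbert space, $X_0\subset X$ a linear subspace, and $T:X_0\to X$ a linear map. Suppose that $\|(T-z)w\|_X\ge m\|w\|_X$ for some $m>0$, all $w\in X_0$, and all $z$ in a disc $U$. Let $F:U\to X$ be holomorphic and put $\delta(z)={\rm dist}(F(z),(T-z)X_0)$. Then $\ln\delta(z)+|z|^2/m^2$ is subharmonic in $U$, or identically $-\infty$.
\end{lemm}

\begin{proof}
As an infimum of continuous functions, $\delta$ is upper semicontinuous. It suffices to check the sub-mean value inequality on small circles about a point $z_0$ with $\delta(z_0)>0$.

Let $Y$ be the closure of $(T-z_0)X_0$. Define $W$ by $W(T-z_0)w=w$, extend it to $Y$ by continuity, and set $W=0$ on $Y^\perp$. Then $\|W\|\le1/m$, and $W^*$ maps into $Y$. Choose a unit vector $y_0\in Y^\perp$ with $(F(z_0),y_0)_X=\delta(z_0)$. For $\zeta=z-z_0$ with $|\zeta|^2\le m^2/2$, put $y=(1-\bar\zeta W^*)^{-1}y_0$.

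Since $(T-z)w=(1-\zeta W)(T-z_0)w$, the vector $y$ is orthogonal to $(T-z)X_0$. Since $y=y_0+\bar\zeta W^*y$ is an orthogonal sum,
\[
\|y\|_X^2\le1+|\zeta|^2m^{-2}\|y\|_X^2,\qquad\text{so that}\qquad\ln\|y\|_X\le|\zeta|^2/m^2.
\]
The function $\varphi(z)=(F(z),y)_X=((1-\zeta W)^{-1}F(z),y_0)_X$ is holomorphic, and $\varphi(z_0)=\delta(z_0)$. Also $|\varphi(z)|\le\delta(z)\|y\|_X$. Therefore
\[
\ln\delta(z)+\frac{|z|^2}{m^2}\ge\ln|\varphi(z)|+\frac{|z|^2-|z-z_0|^2}{m^2}.
\]
The right side is harmonic near $z_0$, and equality holds at $z_0$. This proves the claim.
\end{proof}

For $\|g\|\le1$, $\tau\ge\tau_0$ and $|z|\le\tau^2$, define
\[
\delta(z)=\inf\{\|F(z)-(A-z)w\|_\tau:\ w\in H_0^3(B)^d\}.
\]
We have $\delta(z)\le\|F(z)\|_\tau\le e^{C\tau}$. By Lemma \ref{car}, every $w$ that attains the infimum to within $1$ satisfies $\|w\|_\tau\le e^{C\tau}$. Since $F(z)-F(z')=(z-z')v$, it follows that
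\begin{equation}\label{dlip}
|\delta(z)-\delta(z')|\le e^{C\tau}|z-z'|.
\end{equation}
Taking $w=\chi u-v$ and using \eqref{cut} and Lemma \ref{ap}, we also get
\begin{equation}\label{ddata}
\delta(\omega^2)\le e^{C\tau}\|u(\cdot,\omega)\|_{L^2(\Gamma_0)}^\theta,\qquad\tfrac12\le\omega\le\tau.
\end{equation}

\begin{lemm}\label{cont}
Let $\|g\|\le1$ and $\tau\ge\tau_0$. Let $\fm$ be a probability measure on $[0,\tau^2/4]$ with
\[
\cI=\sup_{\zeta\in\mathbb C}\int\ln\frac{2\tau^2}{|x-\zeta|}\dd\fm(x)<\infty.
\]
If $\int\ln\delta\dd\fm\le C_1\tau-T$ with $T\ge0$, then
\[
\|P([0,\tau/2])g\|\le\exp(C\tau-cT/\cI),
\]
where $C$ also depends on $C_1$.
\end{lemm}

\begin{proof}
Apply Lemma \ref{sub} in $H({\rm div},B)$ with the norm $\|\cdot\|_\tau$. By Lemma \ref{car} we may take $m^2=\tau^3/C_0$. Thus
\[
V(z)=\ln\delta(z)+C_0\tau^{-3}|z|^2-C_2\tau
\]
is subharmonic in $|z|<\tau^2$. The middle term is at most $C_0\tau$. So for large $C_2$ we have $V\le0$ and $\int V\dd\fm\le-T$. We claim that
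\begin{equation}\label{two}
V(z)\le-cT/\cI,\qquad|z|\le\tau^2/4.
\end{equation}

Rescale to the unit disc and assume $V\not\equiv-\infty$. By the Riesz representation \cite{R}, $-V$ is a nonnegative harmonic function plus a positive superposition of the Green functions $\ln|(1-\bar\zeta z)/(z-\zeta)|$, $|\zeta|<1$. It is enough to show that each of these functions $\psi$ satisfies $\int\psi\dd\fm\le C\cI\psi(z)$ for $|z|\le\frac14$. For the harmonic part, and for $|\zeta|\ge\frac12$, this follows from Harnack's inequality and $\cI\ge\ln8$. For $|\zeta|<\frac12$ we have $\int\psi\dd\fm\le\cI$ and $\psi(z)\ge\ln\frac32$. This proves \eqref{two}.

Consequently $\delta<\eta:=2\exp(C_2\tau-cT/\cI)$ on $[0,\tau^2/4]$. We may assume $\eta\le1$. For each $z$ in this interval there is $w\in H_0^3(B)^d$ such that
\[
g=(A-z)(v+w)+r\quad\text{in }\R^d,\qquad\|r\|\lesssim\eta,\qquad\|v+w\|\le e^{C\tau}.
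\]
The spectral theorem gives $\|\mathbf 1_{[z,z+\eta]}(A)g\|\le e^{C\tau}\eta$. Cover $[0,\tau^2/4]$ by at most $\tau^2/\eta$ such intervals and add the squares. This yields $\|P([0,\tau/2])g\|^2\le e^{C\tau}\eta$, as required.
\end{proof}

\begin{lemm}\label{lip}
If $g\in H^s$, then $\|g\|\lesssim\big(\int_{1/2}^K\omega^2\cE(\omega)\dd\omega\big)^{1/2}+K^{-s}\|g\|_{H^s}$.
\end{lemm}

\begin{proof}
The restriction of $P([0,\frac12])$ to $L^2(B_{\hat R})^d$ is compact, since its adjoint maps into $H^1(B_{\hat R})^d$. If its norm were $1$, some $g_0\ne0$ supported in $\bar B_{\hat R}$ would satisfy $g_0=P([0,\frac12])g_0$. Then $A^jg_0\in C_0^\infty(B)^d$ and $\|A^jg_0\|_{H^1}\lesssim4^{-j}\|g_0\|$. For a large fixed $\tau$, Lemma \ref{car} would give $\|g_0\|_\tau\le\|A^jg_0\|_\tau\to0$, a contradiction. Hence $\|g\|\lesssim\|P((\frac12,\infty))g\|$. Now use \eqref{stone} and $\|P((K,\infty))g\|\lesssim K^{-s}\|g\|_{H^s}$.
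\end{proof}

We can now prove the two theorems.

\begin{proof}[Proof of Theorem \ref{lim}]
Dividing $f$ by a constant multiple of $M$, we may assume $M=1$, $\|g\|\le1$ and $\|g\|_{H^s}\le1$. Let $\tau=c_1\Lambda$, where $c_1\in(0,1)$ will be fixed below. If $\epsilon>1/e$ or $\tau<\tau_0$, then $\Lambda$ is bounded and there is nothing to prove. Otherwise $\ln(1/\epsilon)\ge L/2$. Put $k=\min(K,\tau/2)\ge1$. Since $\tau\le L$,
\begin{equation}\label{tk}
2\le\tau/k\le e+L/K.
\end{equation}
Let $\fm$ be the uniform probability measure on $[k^2/4,k^2]$. Then $\cI\lesssim\ln(\tau/k)$, so $L/\cI\gtrsim\Lambda$ by \eqref{tk}. By \eqref{ddata} and Jensen's inequality,
\[
\int\ln\delta\dd\fm\le C\tau+\frac\theta2\ln\Big(\frac{8}{3k^2}\int_{k/2}^k\omega\|u\|^2_{L^2(\Gamma_0)}\dd\omega\Big)\le C\tau-\frac{\theta L}2.
\]
Lemma \ref{cont} gives $\|P([0,\tau/2])g\|\le e^{C\tau-c\Lambda}$, with $C$ and $c$ independent of $c_1$. For small $c_1$ this is at most $e^{-\tau}$. Hence $\|g\|\le e^{-\tau}+C\tau^{-s}\lesssim\Lambda^{-s}$.
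\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\Lambda\ge K$, apply Theorem \ref{lim} with $\Gamma_0=\Gamma_R$. If $\Lambda<K$, apply Lemma \ref{lip} and Lemma \ref{ext}(i).
\end{proof}

\subsection{Stability with discrete frequency data}

For $N\in\mathbb N$ let $h=K/N$ and $\omega_j=jh$, $1\le j\le N$.

\begin{prob}\label{p2}
Determine $f\in\mathbb F_M^s$ approximately from $u(x,\omega_j)$ for $x\in\Gamma_0$ and $1\le j\le N$.
\end{prob}

\begin{theo}\label{disc}
There is $h_0\in(0,\frac14]$, depending only on the medium and the geometry, with the following property. If $h\le h_0$, $f\in\mathbb F_M^s$ and $\max_j\|u(\cdot,\omega_j)\|_{L^2(\Gamma_0)}\le\epsilon$, then
\[
\|f\|_{L^2}\lesssim M\min(N,\Lambda)^{-s}.
\]
\end{theo}

\begin{rema}
The discrete estimate of \cite{BLZ} also uses a whole interval of low frequencies and assumes that $f$ has mean zero. Theorem \ref{disc} needs neither.
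\end{rema}

\begin{proof}
Normalize as before, and put $\tau=c_1\min(N,\Lambda)$ and $k=\min(K,\tau/2)$. Again we may assume $\epsilon\le1/e$ and $\tau\ge\tau_0$, and \eqref{tk} holds. The interval $[k/2,k]$ contains $N'\ge k/(4h)$ of the frequencies, and their squares are at least $kh$ apart. Let $\fm$ be the uniform probability measure on the union of the corresponding intervals $[\omega_j^2-\epsilon^\theta kh,\omega_j^2]$. By \eqref{dlip} and \eqref{ddata}, $\delta\le e^{C\tau}\epsilon^\theta$ on this union. Thus $\int\ln\delta\dd\fm\le C\tau-\theta L/2$.

To bound $\cI$, it suffices to take $\zeta$ real. Order the intervals by their distance from $\zeta$. On each of the first three, the mean of $\ln(2\tau^2/|x-\zeta|)$ is at most $\ln(C\tau^2/(\epsilon^\theta kh))$. For $i\ge4$, the $i$th interval is at distance at least $ikh/4$. Using $N'!\ge(N'/e)^{N'}$, we obtain
\[
\cI\le\frac{3L}{N'}+\frac1{N'}\sum_{i=1}^{N'}\ln\frac{C\tau^2}{ikh}\lesssim\frac{Lh}k+\ln\frac\tau k.
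\]
Since $k/h=\min(N,\tau/(2h))$, it follows that
\[
L/\cI\gtrsim\min(k/h,\Lambda)\ge\tau\min\big(1/c_1,1/(2h_0)\big).
\]
For small $c_1$ and $h_0$, Lemma \ref{cont} gives $\|P([0,\tau/2])g\|\le e^{-\tau}$. Hence $\|g\|\lesssim\tau^{-s}$.
\end{proof}

\subsection{Optimality}

The following theorem provides the matching lower bounds.

\begin{theo}\label{opt}
In each of the following cases there is $f\in\mathbb F_M^s$ with the stated properties.
\begin{enumerate}[label=(\roman*)]
\item In any medium: $\|f\|_{L^2}\gtrsim M(K+\Lambda)^{-s}$, and $|u|+|\nabla u|\le\epsilon e^{-K}$ on $\Gamma_R$ for all $0<\omega\le K$.
\item In any medium, given any $N$ frequencies in $(0,K]$: $\|f\|_{L^2}\gtrsim M(K+N)^{-s}$, and $u=0$ on $\Gamma_R$ at these frequencies.
\item In a homogeneous medium, if $\epsilon\le M$: $\|f\|_{L^2}\gtrsim\epsilon$ and $\int_0^\infty\omega^2\|u\|^2_{L^2(\Gamma_R)}\dd\omega\le\epsilon^2$.
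\item In a homogeneous medium, if $\Gamma_0$ is not dense in $\Gamma_R$: $\|f\|_{L^2}\gtrsim ML^{-s}$ and $\int_0^\infty\omega^2\|u\|^2_{L^2(\Gamma_0)}\dd\omega\le\epsilon^2$.
\end{enumerate}
\end{theo}

\begin{rema}
By (i), the remainder in \eqref{fe} is optimal in every medium. This stays true if one adds the traction, the frequencies below $\frac12$, or any polynomial weight to the data norm. By (iii), the right side of \eqref{fe} is the exact modulus of stability in a homogeneous medium for $\epsilon\le M$, up to constants.

If $L\ge K$, then $\Lambda\gtrsim K$, so (i) and (ii) show that Theorems \ref{lim} and \ref{disc} are optimal in every medium. If $L\le K$, then $\Lambda\asymp L$. So (iv) shows that in a homogeneous medium Theorem \ref{lim} is optimal for all $K$ as soon as the aperture misses an open set. In that case frequencies beyond $L$ do not improve the stability.
\end{rema}

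We shall use the following consequence of uniqueness. If $g-g'=(A-\omega^2)w$ with $w\in H^2$ supported in $\bar\Omega$, then $g$ and $g'$ have the same field outside $\bar\Omega$.

\begin{lemm}\label{fil}
Let $n\ge2K$ be an integer, and let $t_1,\dots,t_n\in[0,K]$, with at least $n_0$ of them equal to zero. There is $g$ supported in $\bar\Omega$ with $\|g\|=1$ and $\|g\|_{H^s}\lesssim n^s$ such that $u=0$ on $\Gamma_R$ whenever $\omega=t_j>0$, and
\[
|u|+|\nabla u|\le(C_*K/n)^{2n}\quad\text{on }\Gamma_R\text{ for }0<\omega\le K.
\]
Here $C_*\ge1$ is a constant.
\end{lemm}

\begin{proof}
Fix a ball of center $x_0$ and radius $2r_0$ in $\Omega$, and a divergence-free field $0\ne g_0\in C_0^\infty(B_{r_0})^d$. For $\beta\ge1$ put $g_1=\beta^{d/2}\rho^{-1}g_0(\beta(x-x_0))$. Then $\|g_1\|\asymp1$, $\|g_1\|_{H^s}\lesssim\beta^s$ and $\|g_1\|_{H^1}\lesssim\beta$. Since $g_0$ has mean zero, also $\|g_1\|_{H^{-1}}\lesssim\beta^{-1}$. Hence there is $c_0\in(0,1)$ such that $\|P([c_0\beta,\beta/c_0])g_1\|\gtrsim1$ for all $\beta\ge1/c_0$. We take $\beta=n/c_0$.

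By finite propagation speed and the Paley--Wiener theorem, we can fix $\eta\in(0,c_0^2]$ with the following property. For every even entire function $\Psi$ of exponential type at most $\eta$ that is integrable on $\R$, the field $\Psi(\sqrt A)g_1$ is supported in $\bar\Omega$. Define
\[
\Phi(t)=\Big(\frac{\sin(\eta t/4n)}{\eta t/4n}\Big)^{4n}\prod_{j=1}^n\frac{t^2-t_j^2}{n^2},\qquad g_2=\Phi(\sqrt A)g_1.
\]
On $[n,n/c_0^2]$ we have $|\Phi|\ge2^{-4n}(3/4)^n\ge32^{-n}$, so $\|g_2\|\gtrsim32^{-n}$. For $t\ge100n/\eta^2$ we have $|\Phi(t)|\le(16n/(\eta^2t))^{2n}\le32^{-n}$. Splitting the spectrum at $100n/\eta^2$ gives
\[
\|g_2\|_{H^s}\lesssim n^s\|g_2\|+32^{-n}\|g_1\|_{H^s}\lesssim n^s\|g_2\|.
\]

With $\Psi(t)=(\Phi(t)-\Phi(\omega))/(t^2-\omega^2)$, we have $g_2-\Phi(\omega)g_1=(A-\omega^2)\Psi(\sqrt A)g_1$. Thus, outside $\bar\Omega$, the field of $g_2$ is $\Phi(\omega)$ times the field of $g_1$. In particular it vanishes for $\omega=t_j$. For $0<\omega\le K$ we have $|\Phi(\omega)|\le(K/n)^{2n}(\omega/K)^{2n_0}$. By Lemma \ref{res}, the field of $g=g_2/\|g_2\|$ and its gradient are bounded on $\Gamma_R$ by $C32^ne^{CK}(K/n)^{2n}$. Since $K\le n$, the lemma follows.
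\end{proof}

\begin{proof}[Proof of Theorem \ref{opt}]
(i) Apply Lemma \ref{fil} with all $t_j=0$ and $n=\lceil C'(K+\Lambda)\rceil$, where $C'=\max(eC_*,n_0)$. We have $n/(C_*K)\ge e(1+\Lambda/K)\ge(e+L/K)^{1/2}$. Therefore
\begin{equation}\label{small}
(C_*K/n)^{2n}\le(e+L/K)^{-n}\le e^{-2K-L}\le e^{-2K}\epsilon/M.
\end{equation}
Take $f=-cMn^{-s}\rho g$ with $c$ small.

(ii) Take $n=N+n_0+\lceil2K\rceil$. Let the $t_j$ be the given frequencies together with zeros, and define $f$ in the same way.

(iii) In a homogeneous medium, the field of a divergence-free $g\in C_0^\infty(\Omega)^d$ is $a^{-1}G_{\kappa_\s}*g$. On $\Gamma_R$, the field of $A^2g$ is $\omega^4$ times that of $g$. Hence
\begin{equation}\label{hom}
|u(x)|\lesssim(1+\omega)^{-4}\big(|G_{\kappa_\s}*g(x)|+|G_{\kappa_\s}*A^2g(x)|\big),\qquad x\in\Gamma_R.
\end{equation}
For a fixed $g\ne0$ this is $O((1+|\ln\omega|)(1+\omega)^{-4})$. So $f=c\epsilon g$ has the required properties.

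(iv) Move the origin to a point of $\Omega$. Let $\xi$ be the unit vector pointing toward a point of $\Gamma_R\setminus\bar\Gamma_0$, and let $\xi'\perp\xi$ be another unit vector. For $x\in\Gamma_0$ put $p=\xi-x/|x|$. There are $c_2,r_0>0$, independent of $x$, such that $B_{r_0}\Subset\Omega$ and
\[
p\cdot\xi\ge2c_2,\qquad p\cdot(x-y)\le0\quad\text{for }|y|\le r_0.
\]
Choose cutoffs $\chi_1\in C_0^\infty(B_{r_0})$, equal to $1$ on $B_{r_0/2}$, and $\chi_2\in C_0^\infty(B_{r_0/2})$, equal to $1$ on $B_{r_0/4}$, with values in $[0,1]$. For large $\beta$ set
\[
\psi(y)=\chi_1(y)e^{\ii\beta\xi\cdot y-\beta y\cdot y},\qquad g=(\xi'\cdot\nabla\psi)\xi-(\xi\cdot\nabla\psi)\xi'.
\]
Then $\nabla\cdot g=0$, $\|g\|\asymp\beta^{1-d/4}$ and $\|g\|_{H^s}\lesssim\beta^s\|g\|$. Both $g$ and $A^2g$ equal the exponential factor of $\psi$ times an amplitude of size $O(\beta^5)$, which is a polynomial on $B_{r_0/2}$.

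In the two convolutions in \eqref{hom}, replace $y$ by $y+\ii t\chi_2(y)p$, where $t\le c_2/4$ is small and fixed. This is justified by Cauchy's theorem on each line parallel to $p$. On the new contour, the complexified $|x-y|^2$ has real part bounded below by a positive constant, and its imaginary part is $-2t\chi_2p\cdot(x-y)\ge0$. Its square root thus lies in the closed first quadrant, so $|G_{\kappa_\s}|\lesssim1+|\ln\omega|$. Since $|p|\le2$, the modulus of the exponential factor is
\[
\exp\big(-\beta(t\chi_2p\cdot\xi+|y|^2-t^2\chi_2^2|p|^2)\big)\le\exp\big(-\beta(c_2t\chi_2+|y|^2)\big)\le e^{-c\beta}.
\]
Consequently $\int_0^\infty\omega^2\|u\|^2_{L^2(\Gamma_0)}\dd\omega\lesssim e^{-c\beta}\|g\|^2$. Take $\beta=CL$ with $C$ large, and $f=cM\beta^{-s}g/\|g\|$.
\end{proof}

\section{Electromagnetic waves}

\subsection{Problem formulation}

Let $d=3$. Let $\varepsilon_r$ and $\mu_r$ be smooth positive functions equal to $1$ outside $B_{\hat R}$. The electric and magnetic fields generated by a current $J$ at wavenumber $\kappa>0$ solve
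\begin{equation}\label{me}
\nabla\times E-\ii\kappa\mu_rH=0,\qquad\nabla\times H+\ii\kappa\varepsilon_rE=J\quad\text{in }\R^3,
\end{equation}
with the Silver--M\"uller radiation condition \cite{CK}. On $\Gamma_R$ we have $H\times\nu=T_{\rm M}(E\times\nu)$, where $T_{\rm M}$ is the capacity operator used in \cite{BLZ}.

For $\varphi\in C_0^\infty(\Omega)$, the current $J=\varepsilon_r\nabla\varphi$ is invisible at every wavenumber, so some restriction is necessary. In \cite{BLZ} the current is required to solve the homogeneous Maxwell system, and this is used through its consequence $\nabla\cdot J=0$. Since a compactly supported solution of that system vanishes, we impose the divergence condition directly, as in \cite{IW}. Let
\[
\mathbb J_M^s=\{J\in\mathbb F_M^s:\ \nabla\cdot J=0\}.
\]

\begin{prob}\label{p3}
Determine $J\in\mathbb J_M^s$ from $E\times\nu$ on $\Gamma_R$ or on $\Gamma_0$, given for $\frac12<\kappa<K$ or for $\kappa=\kappa_j=jK/N$, $1\le j\le N$.
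\end{prob}

\subsection{Stability and optimality}

The results for Problem \ref{p3} have the same form as those for elastic waves.

\begin{theo}\label{max}
Let $J\in\mathbb J_M^s$.
\begin{enumerate}[label=(\roman*)]
\item If $\int_{1/2}^K\int_{\Gamma_R}(|E\times\nu|^2+|T_{\rm M}(E\times\nu)|^2)\dd\kappa\le\epsilon^2$, then
\[
\|J\|_{L^2}\lesssim\epsilon+M(K+\Lambda)^{-s}.
\]
\item If $\int_{1/2}^K\|E\times\nu\|^2_{L^2(\Gamma_0)}\dd\kappa\le\epsilon^2$, then $\|J\|_{L^2}\lesssim M\Lambda^{-s}$.
\item If $K/N\le h_0$ and $\max_j\|E(\cdot,\kappa_j)\times\nu\|_{L^2(\Gamma_0)}\le\epsilon$, then $\|J\|_{L^2}\lesssim M\min(N,\Lambda)^{-s}$.
\end{enumerate}
Moreover, Theorem \ref{opt} holds with $J\in\mathbb J_M^s$ in place of $f$, with $|E|+|H|$ in place of $|u|+|\nabla u|$ and of $u$, and with $|E|^2+|H|^2$ in place of $\omega^2|u|^2$.
\end{theo}

\begin{proof}
Put $\rho=\varepsilon_r$, $\omega=\kappa$, and
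\begin{gather*}
Dw=\big(\mu_r^{-1/2}\nabla\times w,\ \varepsilon_r^{-1}\mu_r^{-1/2}\nabla\cdot(\varepsilon_rw)\big),\\
Aw=\varepsilon_r^{-1}\nabla\times(\mu_r^{-1}\nabla\times w)-\nabla\big(\varepsilon_r^{-2}\mu_r^{-1}\nabla\cdot(\varepsilon_rw)\big).
\end{gather*}
Then (A1) and (A2) hold with $a=(\varepsilon_r\mu_r)^{-1}$ and $b=0$. From \eqref{me} and $\nabla\cdot J=0$ we get $\nabla\cdot(\varepsilon_rE)=0$. Hence $u=E/(\ii\kappa)$ solves $(A-\kappa^2)u=g$ with $g=J/\varepsilon_r$. Outside $B_{\hat R}$ we have $u_\p=0$ and $H=\nabla\times u$, and the Silver--M\"uller condition shows that $u$ is radiating. Thus the lemmas of Section 2 apply.

Apply the propagation of smallness in the proof of Lemma \ref{ap} to the analytic field $u\times x$, and use Lemma \ref{ext}(iii). This gives Lemma \ref{ap}, and hence \eqref{ddata}, with $\|u\times\nu\|_{L^2(\Gamma_0)}$ on the right side. The proofs of Theorems \ref{lim} and \ref{disc} use the data only through \eqref{ddata}. So they yield (ii) and (iii).

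Conservation of the Poynting flux gives
\[
\kappa^2\cE(\kappa)=\re\int_{\Gamma_R}(E\times\bar H)\cdot\nu\le\frac12\int_{\Gamma_R}\big(|E\times\nu|^2+|H\times\nu|^2\big).
\]
Thus (i) follows from Lemma \ref{lip} if $\Lambda<K$, and from (ii) otherwise.

For the lower bounds we must check that the sources in Theorem \ref{opt} are admissible. In Lemma \ref{fil} we have $\nabla\cdot(\varepsilon_rg_1)=0$. The function $\vartheta=\nabla\cdot(\varepsilon_r\cos(t\sqrt A)g_1)$ solves the scalar wave equation $\partial_t^2\vartheta=\nabla\cdot(\varepsilon_r\nabla(\varepsilon_r^{-2}\mu_r^{-1}\vartheta))$ with zero initial data. It therefore vanishes, and $\nabla\cdot(\varepsilon_rg_2)=0$. The factor $\kappa\le K$ in $E=\ii\kappa u$ is absorbed by \eqref{small}. At $\kappa=t_j$ the field vanishes outside $\bar\Omega$, so $E=H=0$ on $\Gamma_R$.

The sources in parts (iii) and (iv) of Theorem \ref{opt} are divergence-free. In a homogeneous medium $H$ is the field of $\nabla\times g$, to which the same estimates apply, with one more power of $\beta$ in (iv).
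\end{proof}

\section{Conclusion}

In smooth isotropic media, the optimal remainder in the multi-frequency inverse source problem is $M(K+\Lambda)^{-s}$, both for elastic and for electromagnetic waves. Trapping does not change it. With a limited aperture, the bound $M\Lambda^{-s}$ still holds.

Some questions remain. Our measurement surface is a sphere, as in \cite{BLZ}, whereas \cite{EI,IW} allow general surfaces in homogeneous media. The necessity of the term $\epsilon$, and the optimality of the limited aperture bound when $L<K$, are proved here only for homogeneous media. The Lipschitz term for the Maxwell equations still involves the capacity operator. We have not treated far-field data, rough coefficients or anisotropic media.

\appendix

\section{The Carleman estimate}

We prove Lemma \ref{car}. By density we may take $w$ smooth and compactly supported in $B$. Let $\phi=e^{\gamma(x_1+R+3)}$ and $\sigma=\tau\gamma\phi$, so that $\sigma\ge\tau\gamma$ on $B$ and $\partial_1\sigma=\gamma\sigma$. In this appendix norms are unweighted $L^2$ norms, and constants are independent of $\gamma$ until $\gamma$ is fixed.

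First let $w$ be scalar, and let $q$ be a complex function with $|q|+|\nabla q|\le C_0\tau^2$. We claim that, for $\gamma$ and $\tau$ large in terms of $C_0$,
\begin{equation}\label{sc}
\gamma\int e^{2\tau\phi}\big(\sigma^3|w|^2+\sigma|\nabla w|^2+\sigma^{-1}|\nabla^2w|^2\big)\le C\int e^{2\tau\phi}|(\Delta+q)w|^2.
\end{equation}
With $v=e^{\tau\phi}w$ we have $e^{\tau\phi}(\Delta+q)w=\mathcal Sv+\mathcal Tv$, where
\[
\mathcal S=\Delta+\sigma^2+\re q,\qquad\mathcal T=-2\sigma\partial_1-\gamma\sigma+\ii\im q.
\]
Integration by parts gives
\begin{align*}
2\re(\mathcal Sv,\mathcal Tv)={}&4\gamma\int\sigma|\partial_1v|^2+\int\big(4\gamma\sigma^3-\gamma^3\sigma+2\sigma\partial_1\re q\big)|v|^2\\
&-2\re(\nabla v,\ii v\nabla\im q).
\end{align*}
Since $\gamma\le\sigma/\tau$ and $|q|+|\nabla q|\le C_0\sigma^2/\gamma^2$, it follows that
\[
\|\mathcal Sv+\mathcal Tv\|^2\ge\|\mathcal Sv\|^2+3\gamma\int\sigma^3|v|^2-\int\sigma|\nabla v|^2.
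\]
Another integration by parts gives
\begin{align*}
\gamma\int\sigma|\nabla v|^2&=-\gamma\re(\mathcal Sv,\sigma v)+\gamma\int\sigma\Big(\sigma^2+\re q+\frac{\gamma^2}2\Big)|v|^2\\
&\le\frac12\|\mathcal Sv\|^2+2\gamma\int\sigma^3|v|^2.
\end{align*}
Combining the last two inequalities, we obtain
\[
\|\mathcal Sv\|^2+\gamma\int\big(\sigma^3|v|^2+\sigma|\nabla v|^2\big)\le C\|\mathcal Sv+\mathcal Tv\|^2.
\]
The left side controls $\gamma\int\sigma^{-1}|\Delta v|^2$, because $\gamma\le\sigma$. It then controls $\gamma\int\sigma^{-1}|\nabla^2v|^2$, because $\|\nabla^2(\sigma^{-1/2}v)\|=\|\Delta(\sigma^{-1/2}v)\|$. Returning to $w$ proves \eqref{sc}.

Now let $w$ be a vector field, $\psi=(A-z)w$ and $\vartheta=\nabla\cdot w$. By (A2),
\begin{align*}
|(\Delta+z/a)w|&\le C\big(|\psi|+|\nabla\vartheta|+|\nabla w|+|w|\big),\\
|(\Delta+z/(a+b))\vartheta|&\le C\big(|\nabla\cdot\psi|+|\nabla^2w|+|\nabla w|+|w|\big).
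\end{align*}
Apply \eqref{sc} to the components of $w$ and to $\sigma^{-1/2}\vartheta$. The commutator of $\Delta$ with $\sigma^{-1/2}$ contributes $\gamma^2\sigma^{-1}|\nabla\vartheta|^2+\gamma^4\sigma^{-1}|\vartheta|^2$, which is absorbed for large $\tau$. Adding the results gives
\begin{multline*}
\gamma\int e^{2\tau\phi}\big(\sigma^3|w|^2+\sigma|\nabla w|^2+\sigma^{-1}|\nabla^2w|^2+\sigma^2|\vartheta|^2+|\nabla\vartheta|^2\big)\\
\le C\int e^{2\tau\phi}\big(|\psi|^2+\sigma^{-1}|\nabla\cdot\psi|^2+|\nabla\vartheta|^2+\sigma^{-1}|\nabla^2w|^2+|\nabla w|^2+|w|^2\big).
\end{multline*}
Fix $\gamma$ large enough to absorb the last four terms. Then $\sigma\asymp\tau$ on $B$, and we obtain $\tau^3\|w\|_\tau^2\lesssim\|\psi\|_\tau^2$. \qed

\section{Radiating solutions outside a ball}

We prove Lemma \ref{ext}. After scaling we may take $R=1$; the condition $\omega\ge\frac12$ becomes $\omega\ge c$. Write $H_m=H_m^{(1)}$, $m=\ell+d/2-1$ and $h_\ell(t)=t^{1-d/2}H_m(t)$. By Nicholson's formula \cite[\S13.73--13.74]{W}, $|H_m(t)|$ increases with $m\ge0$ and decreases with $t>0$. Moreover, $t|H_m(t)|^2$ tends to $2/\pi$ as $t\to\infty$, and it is nonincreasing for $m\ge\frac12$. The recurrence relation gives $|H_{m+1}|\le(1+2m/t)|H_m|$ for $m\ge1$. Hence
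\begin{equation}\label{grow}
|H_m(t)|\lesssim(1+t^{-2})\big(1+(2n+1)/t\big)^n,\qquad\ell\le n.
\end{equation}

For $j=\p,\s$, each Cartesian component of $u_j$ has the form $\sum c_Yh_\ell(\kappa_jr)Y$, where $Y$ runs over orthonormal spherical harmonics and $\ell$ is the degree of $Y$. It contributes $\frac2\pi\kappa_j^{1-d}\sum|c_Y|^2$ to $\cE$. Thus
\[
\|\Pi_nu\|^2_{L^2(S)}\lesssim\cE\max_{j,\,\ell\le n}\kappa_j|H_m(\kappa_j)|^2,
\]
and (ii) follows from \eqref{grow}. The same expansion shows that
\begin{equation}\label{mon}
\|u_j\|_{L^2(S)}\lesssim\|u_j\|_{L^2(\Gamma_1)}.
\end{equation}

For $\ell\ge1$ put $q=q'+\ii q''=\kappa H_{m-1}(\kappa)/H_m(\kappa)=m+\kappa H_m'(\kappa)/H_m(\kappa)$, with $q'$ and $q''$ real. We claim that
\begin{equation}\label{q}
|q|\le\kappa,\qquad q''=\frac2{\pi|H_m(\kappa)|^2},\qquad0\le q'\le\ell,\qquad|q-\ii\kappa|^2\le2\ell q'.
\end{equation}
The first two statements follow from the monotonicity in $m$ and from the Wronskian. The monotonicity of $t|H_m|^2$ gives $q'\le m-\frac12\le\ell$. Also $q'\ge0$, since
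\[
\re(H_{m-1}\bar H_m)=\frac{m-1}t|H_{m-1}|^2-\frac12\frac{\rm d}{{\rm d}t}|H_{m-1}|^2\ge0.
\]
For the last statement, let $w_0=\sqrt tH_m$, $w_1=\sqrt tH_{m-1}$ and $m_0=m-\frac12$. Then $\dot w_0=w_1-m_0w_0/t$ and $\dot w_1=m_0w_1/t-w_0$, whence
\[
\frac{\rm d}{{\rm d}t}\Big(|w_1-\ii w_0|^2-\frac{2m_0}t\re(w_1\bar w_0)\Big)=\frac{2m_0}{t^2}\re(w_1\bar w_0)\ge0.
\]
The expression in parentheses tends to zero at infinity, so it is nonpositive. This gives $|q-\ii\kappa|^2\le2m_0q'$ and proves \eqref{q}.

For $\ell\ge2$, the recurrence relation and \eqref{q} at index $\ell-1$ give $|H_m/H_{m-1}|\ge(\ell-1)/\kappa$. Hence $q''\le\kappa^3/(\ell-1)^2$. Together with $q''\le\kappa$, this yields
\begin{equation}\label{q2}
(\ell+\kappa)^2q''\lesssim\kappa^3,\qquad\ell\ge1,\ \kappa\ge c.
\end{equation}

We now separate variables in the vector equation. Let $\hat x=x/|x|$, $n_\ell=\sqrt{\ell(\ell+d-2)}$ and $Z=\nabla_{\Gamma_1}Y/n_\ell$. For each $Y$ with $\ell\ge1$, the fields $u_\p$ and $u_\s$ contain the modes
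\[
\frac{\alpha_\p}{h_\ell(\kappa_\p)}\nabla\big(h_\ell(\kappa_\p r)Y\big),\qquad
\frac{\alpha_\s}{h_\ell(\kappa_\s)}\Big(\frac{n_\ell}rh_\ell(\kappa_\s r)Y\hat x+r^{2-d}\partial_r\big(r^{d-2}h_\ell(\kappa_\s r)\big)Z\Big).
\]
They contribute $\kappa_\p q_\p''|\alpha_\p|^2+\kappa_\s q_\s''|\alpha_\s|^2$ to $\cE$, where $q_j$ is the value of $q$ at $\kappa_j$. The trace of their sum on $\Gamma_1$ is $U_1Y\hat x+U_2Z$, with
\[
\begin{pmatrix}U_1\\U_2\end{pmatrix}=\begin{pmatrix}q_\p-\ell-d+2&n_\ell\\n_\ell&q_\s-\ell\end{pmatrix}\begin{pmatrix}\alpha_\p\\\alpha_\s\end{pmatrix}.
\]
The determinant is $-\mathcal D$, where $\mathcal D=\ell q_\p+(\ell+d-2)q_\s-q_\p q_\s$. By \eqref{q},
\[
\re\mathcal D\ge\ell\max(q_\p',q_\s')+q_\p''q_\s''.
\]
Either $q_j''\ge\kappa_j/2$ for both $j$, or, by \eqref{q}, $\ell q_j'\ge\kappa_j^2/8$ for one $j$. In both cases $|\mathcal D|\gtrsim\omega^2$. Hence $|\alpha_j|\lesssim(\ell+\omega)\omega^{-2}|U|$, where $U=(U_1,U_2)$. By \eqref{q2}, the contribution to $\cE$ is $O(|U|^2)$. The trace of each of the two modes has norm $O((\ell+\omega)|\alpha_j|)=O(\ell^2|U|)$.

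The remaining modes are multiples of $h_1(\kappa_\p r)\hat x$, of $h_1(\kappa_\s r)\hat x^\perp$ if $d=2$, and of $h_\ell(\kappa_\s r)\hat x\times Z$ if $d=3$. The trace of each is orthogonal to those of all other modes. Its contribution to $\cE$ is $q''/\kappa\le1$ times the squared norm of its trace. Summing over all modes and using \eqref{mon} proves (i).

Finally, if $u_\p=0$, then $U_1=n_\ell U_2/(q_\s-\ell)$. For $\ell\ge2\kappa_\s$ we have $|q_\s-\ell|\ge\ell/2$. For $\ell<2\kappa_\s$ we have $|q_\s-\ell|\ge q_\s''\ge e^{-C\omega}$ by \eqref{grow}. Thus $\|u\|_{L^2(\Gamma_1)}\le e^{C\omega}\|u\times\nu\|_{L^2(\Gamma_1)}$, and (iii) follows from \eqref{mon}. \qed

\end{document}
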